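\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{\mathbb{E}}

\title{The Zero-Error Capacity Region of the Binary Adder Channel
with Feedback via Dependence Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in explicit parametric form, the zero-error capacity region
of the two-user binary adder channel with noiseless feedback. Dueck
described this region in 1985 through an auxiliary random variable
subject to a continuum of constraints. Florin, Ho and Jiang evaluated its
symmetric-rate point in 2022, and the asymmetric part of the boundary
remained unknown. We apply dependence balance to messages which are
deliberately made dependent. We then remove the auxiliary random variable
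by extending the composite function method of Tandon and Ulukus from
independent inputs to optimally coupled inputs. The resulting outer bound
holds at every block length $n$, and a simple code meets it to within
$O(\log n)$ bits. A loss of this order is unavoidable at every interior
point of the curved part of the boundary. Consequently, finding two
defectives among $m$ items by adaptive counting tests takes
$(1.2662\ldots)\log_2 m+\Theta(\log\log m)$ tests. We also obtain the
zero-error symmetric-rate of the $q$-ary union channel with feedback for
every $q\geq3$.
\end{abstract}

\section{Introduction}
The binary adder channel $Y=X_1+X_2$ was the first multiple access
channel for which feedback was shown to enlarge the capacity region
\cite{GW}. When a vanishing average probability of error is allowed, its
feedback capacity region is completely understood. Willems \cite{W82}
proved that the Cover-Leung region \cite{CL} is optimal, and he computed
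the symmetric-rate\footnote{The symmetric-rate of a region is the largest
$R$ for which it contains $(R,R)$.} as $0.79113$ bits/transmission
\cite{W84}. Tandon and Ulukus \cite{TU} later evaluated the whole
boundary.

Less is known when no errors are allowed. This version is also a
classical search problem: each of two sets contains one defective item,
and a test reports how many defectives lie in a chosen subset
\cite{Aigner,Hao,GMSV}. Dueck \cite{Dueck} gave a single-letter
description of the zero-error region. It involves an auxiliary random
variable, together with an entropy inequality which must hold for every
coupling of the inputs with prescribed conditional marginals. This
description has been difficult to evaluate. Zhang, Berger and Massey
\cite{ZBM} constructed families of zero-error codes, and Belokopytov
\cite{Bel} showed that a symmetric-rate of $0.78974$ bits/transmission is
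achievable. More than thirty years later, Florin, Ho and Jiang \cite{FHJ}
proved that this value is optimal. To our knowledge, no other point on
the curved part of the boundary has been determined. Exact answers to the
search problem are known when one set has at most eight items
\cite{Aigner,LWT,Kar}, but then one of the rates tends to zero.

Our approach is based on the two tools used in \cite{TU}. The first is
the dependence balance bound of Hekstra and Willems \cite{HW}, according
to which a code cannot consume more dependence than it produces. With the
parallel channel $Z=X_1$, no dependence is produced, and the inputs must
be conditionally independent given an auxiliary random variable $T$. The
second tool is a change of variables which expresses the terms of the
bound through concave or convex composite functions. Jensen's inequality
then removes $T$, whatever its cardinality.

A zero-error code works under every joint distribution of the messages.
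We may therefore put dependence into the messages at the start, and let
the code consume it in the way which is least favorable to the receiver.
This gives a family of outer bounds in which the product of the input
distributions is replaced by an optimal coupling. Our main technical step
is to show that the concavity used in \cite{TU} survives this
replacement.

We obtain the entire zero-error capacity region in this way, and the
theorem of \cite{FHJ} follows as a special case. At the end of the
boundary, if one user transmits at $1$ bit/transmission, the largest
zero-error rate of the other is $0.4601$ bits/transmission, compared with
$0.5$ under vanishing error. We also show that the best codes of length
$n$ fall short of the curved boundary by $\Theta(\log n)$ bits. This
gives the order of the second term in the two-defective search problem,
whose leading term was found in \cite{FHJ}.

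As a further application, we consider the $q$-ary union channel, which is
the binary adder channel when $q=2$. Its symmetric-rate under vanishing
error was found in \cite{VHP} for $q\geq6$ and in \cite{JPV} for
$q=3,4,5$. Near-optimal zero-error codes were also given in \cite{JPV}.
We determine the zero-error symmetric-rate for all $q\geq3$. For
$q\geq5$, it equals the rate of two fully cooperating users.

\section{System Model}
We label the inputs as $X_1,X_2\in\{-1,+1\}$, so that
$Y=X_1+X_2\in\{-2,0,2\}$. An $(n,M_1,M_2)$ feedback code consists of
encoding functions
\begin{align}
X_{ji}=f_{ji}(W_j,Y^{i-1}),\qquad W_j\in\{1,\ldots,M_j\},\quad
j=1,2,\quad i=1,\ldots,n.
\end{align}
It is a zero-error code if distinct message pairs produce distinct output
sequences $Y^n$. Its rates are $R_j=(\log M_j)/n$. The zero-error
capacity region $\mathcal C_0$ is the closure of the set of rate pairs in
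$[0,\infty)^2$ which are dominated by the rates of zero-error codes.

Logarithms are natural unless a base is shown, and numerical rates are
quoted in bits. We write $h(\cdot)$ for the binary entropy function, and
\begin{align}
\eta(a)=h\left(\frac{1+a}{2}\right),\qquad -1\leq a\leq1,
\end{align}
for the entropy of a $\pm1$-valued random variable with mean $a$. The
function $\eta$ is even, is strictly decreasing on $[0,1]$, and satisfies
\begin{align}
\eta'(a)=-\artanh a,\qquad
\eta(\tanh\nu)=\log(2\cosh\nu)-\nu\tanh\nu.\label{eta}
\end{align}
A \emph{coupling of} $(a,b)$ is a distribution of $(X_1,X_2)$ with
$\E X_1=a$ and $\E X_2=b$.

\section{Dependence Balance Outer Bound for Zero-Error Codes}
\label{sec:db}
Fix a zero-error code. We call an input history
$t=(x_1^{i-1},x_2^{i-1})$ feasible if some message pair produces it. The
history determines $y^{i-1}$. By induction on time, the message pairs
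which produce $t$ form a product set $\mathcal A_t\times\mathcal B_t$,
where
\begin{align}
\mathcal A_t=\{w:\ f_{1k}(w,y^{k-1})=x_{1k}\ \text{for all }k<i\}
\end{align}
and $\mathcal B_t$ is defined likewise for user 2. Let $a_t$ and $b_t$ be
the averages of $f_{1i}(\cdot,y^{i-1})$ over $\mathcal A_t$ and of
$f_{2i}(\cdot,y^{i-1})$ over $\mathcal B_t$. If $t'$ is obtained by
appending $(x_1,x_2)$ to $t$, then
\begin{align}
|\mathcal A_{t'}|=|\mathcal A_t|\,\frac{1+a_tx_1}{2},\qquad
|\mathcal B_{t'}|=|\mathcal B_t|\,\frac{1+b_tx_2}{2}.\label{split}
\end{align}

For each feasible $t$, choose any coupling $Q_t$ of $(a_t,b_t)$. Generate
a random history by drawing $(X_{1i},X_{2i})$ from $Q_{T_i}$, where
$T_i=(X_1^{i-1},X_2^{i-1})$. By (\ref{split}), only feasible histories
occur. Since the code has zero error, both sets are singletons after $n$
steps. Taking logarithms in (\ref{split}), summing over time and
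averaging, we obtain
\begin{align}
\log M_1=\sum_{i=1}^n\E\,\eta(a_{T_i})=\sum_{i=1}^nH(X_{1i}|T_i),
\label{M1}
\end{align}
and similarly for user 2. Moreover, $Y^n$ determines the messages and
hence the inputs, so that $H(X_1^n,X_2^n)=H(Y^n)$. Adding the two
identities gives
\begin{align}
\log M_1+\log M_2=H(Y^n)+\sum_{i=1}^nI(X_{1i};X_{2i}|T_i).\label{DB}
\end{align}
This is a dependence balance equation. The variable $T_i$ is equivalent
to $(Y^{i-1},Z^{i-1})$ for the parallel channel $Z=X_1$. The sum in
(\ref{DB}) is the dependence consumed by the code, and
$\log M_1+\log M_2-H(Y^n)$ is the dependence placed in the messages.

We now select the couplings. For $u\in(\frac13,1)$, let $r_u$ be the
output distribution with $r_u(0)=u$ and $r_u(\pm2)=(1-u)/2$, and define
\begin{align}
\Psi_u(a,b)=\min_{Q}\Big\{I_Q(X_1;X_2)-\E_Q\log r_u(X_1+X_2)\Big\},
\label{Psi}
\end{align}
where $Q$ ranges over the couplings of $(a,b)$. Let each $Q_t$ attain
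this minimum. Nonnegativity of relative entropy gives
$H(Y^n)\leq-\sum_i\E\log r_u(Y_i)$. Writing $T=(i,T_i)$ with $i$ uniform
on $\{1,\ldots,n\}$, we conclude that every zero-error code satisfies
\begin{align}
R_1=\E\,\eta(a_T),\qquad R_2=\E\,\eta(b_T),\qquad
R_1+R_2\leq\E\,\Psi_u(a_T,b_T).\label{OB}
\end{align}
The distribution of $T$ depends on the code and on $u$.

The use of couplings with prescribed marginals for this problem is due to
Dueck \cite{Dueck}, and (\ref{OB}) can be viewed as a Lagrangian form of
his constraint. We have derived it directly because we will need it at
finite block lengths.

\section{Two Composite Functions and Their Concavity}
For $s,s_1,s_2\in[0,1]$, define
\begin{align}
g(s)=\eta(\sqrt s),\qquad F_u(s_1,s_2)=\Psi_u(\sqrt{s_1},\sqrt{s_2}).
\end{align}
Up to an affine change of variable, $g$ is the concave function used in
\cite{W84,TU}. We need a slightly stronger form of its concavity.

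\begin{Lem}\label{lem:g}
The function $g$ is strictly decreasing, and $g(s)+s^2/12$ is concave on
$[0,1]$.
\end{Lem}
\begin{proof}
Both claims follow from
$g(s)=\log2-\sum_{k\geq1}s^k/(2k(2k-1))$.
\end{proof}

Turning to $F_u$, we note that
\begin{align}
-\log r_u(x_1+x_2)=K+Jx_1x_2,\qquad
J=\frac12\log\frac{2u}{1-u}>0,\label{J}
\end{align}
where $K=-\frac12\log(u(1-u)/2)$. If only the product coupling were
allowed in (\ref{Psi}), we would have $\Psi_u=K+Jab$. Parts (i) and (iii)
below would then be Lemmas 1 and 2 of \cite{TU}.

\begin{Lem}\label{lem:F}
For every $u\in(\frac13,1)$:
\begin{enumerate}
\item[(i)] $\Psi_u(a,b)\leq\Psi_u(|a|,|b|)$ for all $a,b\in[-1,1]$;
\item[(ii)] $\Psi_u$ is nondecreasing in each argument on $[0,1]^2$;
\item[(iii)] $F_u$ is jointly concave on $[0,1]^2$.
\end{enumerate}
\end{Lem}
\begin{proof}
We drop the subscript $u$. A coupling is specified by
$\E X_1X_2\in[\,|a+b|-1,\,1-|a-b|\,]$. This interval varies continuously
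with $(a,b)$, so $\Psi$ is continuous. It therefore suffices to work in
the interior of each domain.

We first identify the optimal coupling. For real $\alpha,\beta$, let
\begin{align}
P(x_1,x_2)=\frac{\exp(\alpha x_1+\beta x_2-Jx_1x_2)}{G(\alpha,\beta)},
\label{expfam}
\end{align}
where $G$ is the normalizing constant. Put $\xi=\tanh\alpha$,
$\zeta=\tanh\beta$ and $\rho=\tanh J\in(0,1)$. Then $P$ is proportional
to $(1+\xi x_1)(1+\zeta x_2)(1-\rho x_1x_2)$, and its means are
\begin{align}
a=\frac{\xi-\rho\zeta}{1-\rho\xi\zeta},\qquad
b=\frac{\zeta-\rho\xi}{1-\rho\xi\zeta}.\label{means}
\end{align}
The mean map of a minimal exponential family on a finite set is a
diffeomorphism onto the interior of the convex hull of the values of its
statistic \cite[Ch.~3]{WJ}. Hence each $(a,b)\in(-1,1)^2$ corresponds
smoothly to exactly one $(\alpha,\beta)$. For any coupling $Q$ of
$(a,b)$, the objective in (\ref{Psi}) equals
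\begin{align}
K+\eta(a)+\eta(b)+\alpha a+\beta b-\log G(\alpha,\beta)+D(Q\|P),
\end{align}
so the minimum is attained at $Q=P$. The gradient of $\log G$ is $(a,b)$.
Using (\ref{eta}), (\ref{means}) and the subtraction formula for $\tanh$,
we get
\begin{align}
\partial_a\Psi=\alpha-\artanh a=\artanh(\rho\zeta),\qquad
\partial_b\Psi=\beta-\artanh b=\artanh(\rho\xi).\label{grad}
\end{align}
If $a,b>0$, then $\xi>\rho\zeta$ and $\zeta>\rho\xi$, which forces
$\xi,\zeta>0$. This proves (ii).

Next, the Jacobian of (\ref{means}) is
\begin{align}
\frac{\partial(a,b)}{\partial(\xi,\zeta)}
=\frac{1}{(1-\rho\xi\zeta)^2}
\begin{pmatrix}1-\rho^2\zeta^2&-\rho(1-\xi^2)\\
-\rho(1-\zeta^2)&1-\rho^2\xi^2\end{pmatrix},
\end{align}
with determinant
$(1-\rho^2)(1-\rho^2\xi^2\zeta^2)/(1-\rho\xi\zeta)^4$. Inverting it and
differentiating (\ref{grad}), we find
\begin{align}
\partial_a\partial_b\Psi=\mu,\qquad
\partial_a^2\Psi=\mu\rho\,\frac{1-\zeta^2}{1-\rho^2\zeta^2}\leq\mu\rho,
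\qquad
\mu=\frac{\rho(1-\rho\xi\zeta)}{(1-\rho^2)(1+\rho\xi\zeta)}>0.
\label{hess}
\end{align}
Since $\Psi(a,b)=\Psi(-a,-b)$, for $a,b\geq0$ we have
\begin{align}
2\big[\Psi(a,b)-\Psi(a,-b)\big]
=\iint_{[-a,a]\times[-b,b]}\partial_a\partial_b\Psi\ \geq0,
\end{align}
which proves (i).

Finally, let $a,b>0$. Using $\artanh(\rho\zeta)\geq\rho\zeta$, we obtain
\begin{align}
\frac{\partial_a\Psi}{a}-\partial_a^2\Psi
&\geq\mu\left[\frac{\zeta(1-\rho^2)(1+\rho\xi\zeta)}{\xi-\rho\zeta}
-\rho\right]\label{k1}\\
&\geq\mu\,\frac{\zeta-\rho\xi}{\xi-\rho\zeta}=\mu\,\frac ba,\label{k2}
\end{align}
where (\ref{k1}) follows from (\ref{means}), (\ref{grad}) and
(\ref{hess}), and (\ref{k2}) follows from $1+\rho\xi\zeta\geq1$. By
symmetry, $\partial_b\Psi/b-\partial_b^2\Psi\geq\mu a/b$. The second
derivative of $F$ at $(a^2,b^2)$ in the direction $(2ay_1,2by_2)$ is
therefore
\begin{align}
\Big(\partial_a^2\Psi-\frac{\partial_a\Psi}{a}\Big)y_1^2+2\mu y_1y_2
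+\Big(\partial_b^2\Psi-\frac{\partial_b\Psi}{b}\Big)y_2^2
\leq-\frac{\mu}{ab}\,(by_1-ay_2)^2\leq0,
\end{align}
which proves (iii).
\end{proof}

\section{Evaluation of the Outer Bound}
\subsection{Removing the Auxiliary Random Variable}
Given a zero-error code, define $a,b\in[0,1]$ by $R_1=\eta(a)$ and
$R_2=\eta(b)$. By (\ref{OB}) and Lemma~\ref{lem:g},
$g(a^2)=\E\,g(a_T^2)\leq g(\E\,a_T^2)$, and hence $\E\,a_T^2\leq a^2$.
Similarly, $\E\,b_T^2\leq b^2$. Applying parts (i), (iii) and (ii) of
Lemma~\ref{lem:F} in this order gives
\begin{align}
\E\,\Psi_u(a_T,b_T)\leq\E\,F_u(a_T^2,b_T^2)
\leq F_u(\E\,a_T^2,\E\,b_T^2)\leq\Psi_u(a,b).
\end{align}
We arrive at a bound which no longer involves $T$:
\begin{align}
\eta(a)+\eta(b)\leq\Psi_u(a,b)\qquad\text{for all }u\in(\tfrac13,1).
\label{OB2}
\end{align}

\subsection{An Explicit Boundary Curve}
For a real parameter $\nu$, define $\lambda>|\nu|$ and $u$ by
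\begin{align}
\cosh\lambda=2\cosh\nu,\qquad
u=\frac{\log2-\eta(\tanh\lambda)}
{\log2-\eta(\tanh\lambda)+\eta(\tanh\nu)},\label{par1}
\end{align}
and let
\begin{align}
a_\nu=(1-u)\tanh\lambda+u\tanh\nu,\qquad
b_\nu=(1-u)\tanh\lambda-u\tanh\nu.\label{par2}
\end{align}
We have $\tanh\lambda\geq\sqrt3/2$ and
$\eta(\sqrt3/2)<0.25<\frac12\log2$. Together with
$0<\eta(\tanh\nu)\leq\log2$, this shows that $u\in(\frac13,1)$. Clearly
$a_{-\nu}=b_\nu$ and $|a_\nu|<1$. Since $b_0>0$ and $b_\nu\to-1$ as
$\nu\to\infty$, the function $b_\nu$ has a smallest positive zero, which
we call $\nu_0$. Numerically, $\nu_0\approx0.8818$. Define the closed
region
\begin{align}
\mathcal O=\bigcup_{|\nu|\leq\nu_0}\Big\{(R_1,R_2):\
0\leq R_1\leq\eta(a_\nu),\quad 0\leq R_2\leq\eta(b_\nu)\Big\}.\label{O}
\end{align}

\begin{Lem}\label{lem:conv}
The rate pair of every zero-error code lies in $\mathcal O$.
\end{Lem}
\begin{proof}
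Let $Q_\nu$ be the following coupling of $(a_\nu,b_\nu)$. With
probability $1-u$, we take $X_2=X_1$, where $X_1$ has mean
$\tanh\lambda$. With probability $u$, we take $X_2=-X_1$, where $X_1$ has
mean $\tanh\nu$. By the choice of $u$ in (\ref{par1}),
\begin{align}
H(Q_\nu)&=h(u)+(1-u)\eta(\tanh\lambda)+u\,\eta(\tanh\nu)\\
&=h(u)+(1-u)\log2=-\E_{Q_\nu}\log r_u(X_1+X_2).
\end{align}
Substituting $Q_\nu$ in (\ref{Psi}) therefore gives
\begin{align}
\Psi_u(a_\nu,b_\nu)\leq\eta(a_\nu)+\eta(b_\nu).\label{touch}
\end{align}

Now let the code have rates $(\eta(a),\eta(b))$, and assume by symmetry
that $a\geq b\geq0$. There are two cases.
\begin{enumerate}
\item If $a-b\geq a_{\nu_0}$, then $a\geq a_{\nu_0}$ and
$b\geq0=b_{\nu_0}$, so the rates lie in $\mathcal O$.
\item Otherwise, by continuity there is $\nu\in[0,\nu_0]$ with
$a_\nu-b_\nu=a-b$. If $a\geq a_\nu$, then $b\geq b_\nu$ and we are done.
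If $a<a_\nu$, then $b<b_\nu$, and (\ref{touch}) and
Lemma~\ref{lem:F}(ii) give
\[
\eta(a)+\eta(b)>\eta(a_\nu)+\eta(b_\nu)\geq\Psi_u(a_\nu,b_\nu)
\geq\Psi_u(a,b).
\]
This contradicts (\ref{OB2}).\qedhere
\end{enumerate}
\end{proof}

\section{A Zero-Error Code Which Meets the Outer Bound}
As in \cite{CL,Dueck}, each user learns the past input of the other from
the feedback, and the two cooperate to resolve the uncertainty of the
receiver. A binary cooperation variable is enough, as it is at the
symmetric-rate point \cite{Bel}. To lose only $O(\log n)$ bits, we choose
this variable anew for every channel use, by balancing weights in the
spirit of Berlekamp \cite{Ber}.

Fix $|\nu|\leq\nu_0$, and let
\begin{align}
\alpha=\frac{\lambda+\nu}{2}>0,\qquad\beta=\frac{\lambda-\nu}{2}>0.
\label{ab}
\end{align}
From (\ref{eta}) and (\ref{par1}),
\begin{align}
\alpha a_\nu+\beta b_\nu=(1-u)\lambda\tanh\lambda+u\nu\tanh\nu
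=\log\cosh\lambda.\label{drift}
\end{align}

\subsection{Codebooks}
The codewords of user 1 are the sequences $\sigma_1\in\{-1,+1\}^N$ with
\begin{align}
\sum_{k\leq i}\sigma_{1k}\leq ia_\nu+2\quad\text{for all }i\leq N,
\qquad\sum_{k\leq N}\sigma_{1k}\geq Na_\nu.\label{ballot}
\end{align}
We count them by the usual rotation argument \cite{DM}. A sequence with
$\lceil N(1+a_\nu)/2\rceil$ positive entries has sum
$S\in[Na_\nu,Na_\nu+2)$. Rotate it to start just after an index $i$ which
maximizes $\sum_{k\leq i}\sigma_{1k}-iS/N$. The $i$th partial sum of the
rotated sequence is at most $iS/N$ for every $i$, so (\ref{ballot})
holds. Therefore
\begin{align}
M_1\geq\frac1N\binom{N}{\lceil N(1+a_\nu)/2\rceil}
=\exp\big(N\eta(a_\nu)-O(\log N)\big).\label{count}
\end{align}
The error term is uniform in $\nu$, because $a_\nu$ is bounded away from
$1$ on $[-\nu_0,\nu_0]$. The codewords $\sigma_2$ of user 2 are defined
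in the same way with $b_\nu$.

\subsection{Encoding and Decoding}
To a pair $\pi=(\sigma_1^i,\sigma_2^i)$ of codeword prefixes, we assign
the weight
\begin{align}
\omega(\pi)=(\cosh\lambda)^{-i}
\exp\Big(\sum_{k\leq i}(\alpha\sigma_{1k}+\beta\sigma_{2k})\Big).
\end{align}
By (\ref{drift}) and (\ref{ballot}), every such pair has weight at most
$e^{2\lambda}$, and every pair of complete codewords has weight at least
$1$.

Let $\mathcal L_i$ be the list of prefix pairs of length $i$ which are
consistent with $Y^i$, and let $\Omega_i$ be its total weight. Thus
$\Omega_0=1$. Before channel use $i$, all three terminals go through
$\mathcal L_{i-1}$ in lexicographic order. They give each $\pi$ a sign
$\epsilon(\pi)$ opposite to that of the running signed sum of the
weights, taking $+1$ if this sum is zero. This ensures that
\begin{align}
\Big|\sum_{\pi\in\mathcal L_{i-1}}\epsilon(\pi)\omega(\pi)\Big|
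\leq e^{2\lambda}.\label{bal}
\end{align}
If $\pi$ is the true pair of prefixes, user $j$ transmits
$X_{ji}=\epsilon(\pi)\sigma_{ji}$. Both users know $\pi$ by induction,
since each recovers the new symbol of the other from $Y_i$. We consider
the two kinds of output.
\begin{enumerate}
\item If $Y_i=0$, each listed pair can only be extended by $(+1,-1)$ or
$(-1,+1)$. The total weight is multiplied by at most
$(e^\nu+e^{-\nu})/\cosh\lambda=1$.
\item If $Y_i=\pm2$, a listed pair $\pi$ can only be extended by
$\sigma_{1i}=\sigma_{2i}=\pm\epsilon(\pi)$. This multiplies its weight by
$1\pm\epsilon(\pi)\tanh\lambda$. By (\ref{bal}),
$\Omega_i\leq\Omega_{i-1}+e^{2\lambda}$.
\end{enumerate}
Hence $|\mathcal L_N|\leq\Omega_N\leq1+Ne^{2\lambda}$ for every output
sequence. Both users now know the position of the true pair in
$\mathcal L_N$, and together they can produce any of the three outputs.
They send this position in $\lceil\log_3(1+Ne^{2\lambda})\rceil$ further
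channel uses. Combining this code with (\ref{count}) and
Lemma~\ref{lem:conv}, we obtain our main result.

\begin{Thm}\label{thm:main}
The zero-error capacity region of the binary adder channel with feedback
is $\mathcal C_0=\mathcal O$, where $\mathcal O$ is given by
(\ref{par1})--(\ref{O}). Moreover, there is an absolute constant $C$ such
that, for all $|\nu|\leq\nu_0$ and $n\geq2$, some zero-error code of
length $n$ satisfies
\[
\log M_1\geq n\eta(a_\nu)-C\log n,\qquad
\log M_2\geq n\eta(b_\nu)-C\log n.
\]
\end{Thm}

At $\nu=0$, (\ref{drift}) gives $a_0=b_0=1/\log_2(2+\sqrt3)$, which is
the symmetric-rate point of \cite{Bel,FHJ}. Some boundary points, in
bits/transmission, are as follows.
\begin{center}
\begin{tabular}{c|ccccc}
$\nu$&$0$&$0.2$&$0.4$&$0.6$&$\nu_0$\\\hline
$R_1$&$0.790$&$0.722$&$0.650$&$0.573$&$0.460$\\
$R_2$&$0.790$&$0.855$&$0.917$&$0.968$&$1$
\end{tabular}
\end{center}

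\section{The Loss at Finite Block Lengths}
\subsection{A Logarithmic Converse}
We next show that the logarithmic term in Theorem~\ref{thm:main} cannot
be removed. Near-equality in Jensen's inequality forces $|a_t|$ to stay
close to $a_\nu$. The logarithm of $|\mathcal A_t|$ then fluctuates like
a random walk, and yet it must equal zero at time $n$.

\begin{Thm}\label{thm:log}
For $|\nu|<\nu_0$, let
\[
\theta_1=\frac{\lambda+\nu}{2\artanh a_\nu},\qquad
\theta_2=\frac{\lambda-\nu}{2\artanh b_\nu}.
\]
There is $c_\nu>0$ such that every $(n,M_1,M_2)$ zero-error code
satisfies
\[
\theta_1\log M_1+\theta_2\log M_2
\leq n\big(\theta_1\eta(a_\nu)+\theta_2\eta(b_\nu)\big)-c_\nu\log n.
\]
\end{Thm}
\begin{proof}
We use the random history of Section~\ref{sec:db}, with $u$ as in
(\ref{par1}). Write $s_1=a_\nu^2$ and $s_2=b_\nu^2$, both of which lie in
$(0,1)$, and put
\[
\Delta_1=ng(s_1)-\log M_1,\qquad\Delta_2=ng(s_2)-\log M_2,\qquad
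V=\sum_{i=1}^n\E\,(a_{T_i}^2-s_1)^2.
\]

We first bound $V$ from above. The coupling $Q_\nu$ is the distribution
(\ref{expfam}) with the parameters (\ref{ab}). Indeed, both give $X_1$
the same conditional means given $X_1X_2$, and in both the odds of
$X_1\neq X_2$ are $e^{2J}\cosh\nu/\cosh\lambda=u/(1-u)$. It follows from
(\ref{grad}) that $\theta_j>1$ and
\begin{align}
\partial_jF_u(s_1,s_2)=(\theta_j-1)\,|g'(s_j)|,\qquad j=1,2.\label{slope}
\end{align}
By (\ref{M1}) and Lemma~\ref{lem:g},
\begin{align}
|g'(s_1)|\sum_i\E(a_{T_i}^2-s_1)\leq\Delta_1-\frac V{12},\qquad
|g'(s_2)|\sum_i\E(b_{T_i}^2-s_2)\leq\Delta_2.\label{tang}
\end{align}
In the sum-rate bound of (\ref{OB}), apply Lemma~\ref{lem:F}(i), and
bound the concave function $F_u$ by its tangent plane at $(s_1,s_2)$.
Using (\ref{touch}), (\ref{slope}) and (\ref{tang}), we get
$-\Delta_1-\Delta_2\leq(\theta_1-1)(\Delta_1-V/12)+(\theta_2-1)\Delta_2$,
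that is,
\begin{align}
\theta_1\Delta_1+\theta_2\Delta_2\geq\frac{\theta_1-1}{12}\,V.\label{Vup}
\end{align}

We now bound $V$ from below. For $0\leq i\leq n$, let
$S_i=\log|\mathcal A_{T_{i+1}}|-(n-i)g(s_1)$, so that $S_n=0$. By
(\ref{split}), given $T_i$, the increment $S_i-S_{i-1}$ has mean
$d_i=g(s_1)-g(a_{T_i}^2)$ and variance $v(a_{T_i})$. Here
$v(a)=(1-a^2)\artanh^2a$, with $v(\pm1)=0$. For $k=n-i+1$, the
Cauchy-Schwarz inequality gives $(S+d)^2/k\geq S^2/(k+1)-d^2$. Hence
\begin{align}
\frac{\E S_i^2}{n-i+1}\geq\frac{\E S_{i-1}^2}{n-i+2}-\E\,d_i^2
+\frac{\E\,v(a_{T_i})}{n-i+1}.
\end{align}
Summing over $i$ and using $S_n=0$, we obtain
\begin{align}
\sum_{i=1}^n\frac{\E\,v(a_{T_i})}{n-i+1}\leq\sum_{i=1}^n\E\,d_i^2.
\label{steer}
\end{align}
Since $g$ is concave and decreasing, $|g(s)-g(s_1)|\leq C_1|s-s_1|$ on
$[0,1]$, with $C_1=g(s_1)/(1-s_1)$. Since $v$ is even, continuous and
nonnegative, and $v(a_\nu)>0$, there is $C_2>0$ such that
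$v(a)\geq\frac12v(a_\nu)-C_2(a^2-s_1)^2$ on $[-1,1]$. Thus (\ref{steer})
implies
\begin{align}
(C_1^2+C_2)\,V\geq\frac{v(a_\nu)}{2}\sum_{k=1}^n\frac1k
\geq\frac{v(a_\nu)}{2}\log n.
\end{align}
Together with (\ref{Vup}), this proves the theorem.
\end{proof}

\subsection{Searching for Two Defectives}
Let $n^*(m_1,m_2)$ be the least worst-case number of adaptive counting
tests which find one defective in each of two disjoint sets of sizes
$m_1$ and $m_2$. Let $n^*(m)$ be the corresponding number for two
defectives in a single set of size $m$. A strategy for two sets is the
same as a zero-error code, since $f_{ji}(w,y^{i-1})$ specifies whether
item $w$ of set $j$ is included in test $i$.

\begin{Cor}
Let $\gamma\geq0$ be the least number with
$(\log m_1,\log m_2)\in\gamma\,\mathcal O$. Then, uniformly in $m_1$ and
$m_2$,
\begin{align}
\gamma\leq n^*(m_1,m_2)\leq\gamma+O(\log(\gamma+2)).\label{gauge}
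\end{align}
Furthermore, as $m\to\infty$,
\begin{align}
n^*(m)=\frac{\log m}{\eta(a_0)}+\Theta(\log\log m).\label{coins}
\end{align}
\end{Cor}
\begin{proof}
The bounds (\ref{gauge}) follow from Theorem~\ref{thm:main}, because
$\eta(a_\nu)$ and $\eta(b_\nu)$ are bounded away from zero. The lower
bound in (\ref{coins}) follows from
$n^*(m)\geq n^*(\lfloor m/2\rfloor,\lfloor m/2\rfloor)$ and
Theorem~\ref{thm:log} with $\nu=0$. For the upper bound, we repeatedly
test half of the set known to contain both defectives, until the answer
is $1$. If this takes $k$ tests, two sets of size at most $2^{1-k}m$
remain, each with one defective. By (\ref{gauge}), the total number of
tests is at most $k+(\log m-k\log2)/\eta(a_0)+O(\log\log m)$. The claim
follows since $\eta(a_0)\leq\log2$.
\end{proof}

\section{The Zero-Error Symmetric-rate of the Union Channel}
In the $q$-ary union channel, $X_1,X_2\in\{1,\ldots,q\}$, and the output
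is the set $Y=\{X_1,X_2\}$. There are $|\mathcal Y|=q(q+1)/2$ outputs,
and each user again learns the input of the other from the feedback. Let
$C_q$ denote the symmetric-rate of its zero-error feedback capacity
region.

\begin{Thm}\label{thm:union}
For $q\geq5$, we have $C_q=\frac12\log\frac{q(q+1)}2$. For $q=3,4$,
\[
C_q=\log q-\log(q-1)\max_{z\geq(q-1)^2}
\frac{1}{\log z}\log\frac{2(z-1)}{z+q-3}.
\]
\end{Thm}

Numerically, $C_3$ and $C_4$ are $1.2911$ and $1.6608$
bits/transmission, while full cooperation gives $1.2925$ and $1.6610$.

For the proof, let $k=q-1$. For $\theta\geq1$, define
\begin{align}
z=k^{2\theta},\qquad\tau=\frac{z-k^2}{z-k}\in[0,1),\qquad
c(\theta)=\frac{2(z-1)}{q^{2\theta}(z+k-2)},\qquad
R(\theta)=-\frac{\log c(\theta)}{2\theta}.
\end{align}
Note that $R(1)=\frac12\log|\mathcal Y|$. The theorem states that
$C_q=R(1)$ for $q\geq5$, and that $C_q=\min_{\theta\geq1}R(\theta)$ for
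$q=3,4$. The minimum exists, since $R(\theta)<\log q$ and
$R(\theta)\to\log q$ as $\theta\to\infty$.

Let $r_\theta$ be the output distribution which gives mass
$\bar r=2/(q(q+1-2\tau))$ to each two-element set and $(1-\tau)\bar r$ to
each singleton. Let $p_0$ be the uniform input distribution. For
$t=1,\ldots,q$, let $p_t$ have mass $k/q$ at $t$ and mass $1/(kq)$ at
every other input. For all $t\in\{0,\ldots,q\}$ and all $x_1$, we have
\begin{align}
\sum_{x_2}r_\theta(\{x_1,x_2\})\,p_t(x_1)^\theta p_t(x_2)^\theta
=c(\theta)\,p_t(x_1).\label{eig}
\end{align}
To check this, divide the left side by $\bar rq^{-2\theta}$. For
$p_t(x_1)=1/q$, $k/q$ and $1/(kq)$, the result is $q-\tau$,
$k+(1-\tau)z$ and $1+(k-\tau)/z$, respectively. These equal $k$, $k^2$
and $1$ times $(z-1)/(z-k)$, and $\bar r=2(z-k)/(qk(z+k-2))$.

\subsection{The Outer Bound}
Here it is convenient to use a multiplicative form of the argument in
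Section~\ref{sec:db}. For input distributions $p$ and $p'$, define
\begin{align}
\Lambda(p,p')&=\sum_{x_1,x_2}r_\theta(\{x_1,x_2\})\,
p(x_1)^\theta p'(x_2)^\theta\nonumber\\
&=\bar r\Big[\sum_xp(x)^\theta\sum_xp'(x)^\theta
-\tau\sum_xp(x)^\theta p'(x)^\theta\Big].
\end{align}
The next lemma is analogous to the sharp hypercontractive inequalities of
\cite{Ole,Wolff}, which concern a different range of exponents and also
have two-valued extremal functions.

\begin{Lem}\label{lem:union}
For $q\in\{3,4\}$ and $\theta\geq1$, we have
$\Lambda(p,p')\geq c(\theta)$ for all $p,p'$.
\end{Lem}
\begin{proof}
Equality holds for $\theta=1$, so let $\theta>1$. The Cauchy-Schwarz
inequality, followed by $(AB-ab)^2\geq(A^2-a^2)(B^2-b^2)$, gives
$\Lambda(p,p')\geq\sqrt{\Lambda(p,p)\Lambda(p',p')}$. By (\ref{eig}), it
therefore suffices to show that $p_0$ minimizes $\Lambda(p,p)$.

Let $S=\sum_xp(x)^\theta$. The derivative of $\Lambda(p,p)$ in $p(x)$ is
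$2\theta\bar r\,p(x)^{\theta-1}(S-\tau p(x)^\theta)$. It is zero if
$p(x)=0$ and positive otherwise. Hence a minimizer has full support, and
at a minimizer these derivatives are all equal. The function
$y^{\theta-1}(S-\tau y^\theta)$ has only one critical point for $y>0$, so
a minimizer takes at most two values. Thus $p^\theta$ is proportional to
a vector with $j$ entries equal to some $w>0$ and $q-j$ entries equal to
$1$, where $j=1$ or $(q,j)=(4,2)$. Up to a positive factor which does not
depend on $w$, $\Lambda(p,p)$ equals
\begin{align}
\varphi(w)=\frac{(w+\kappa)^2-\sigma(w^2+\kappa)}
{(w^{1/\theta}+\kappa)^{2\theta}},
\end{align}
with $\kappa=(q-j)/j$ and $\sigma=\tau/j$. We need to show that
$\varphi(w)\geq\varphi(1)$.

Consider first any real $\kappa>1$, with
$\sigma=(\kappa^{2\theta}-\kappa^2)/(\kappa^{2\theta}-\kappa)$. The sign
of $\varphi'(w)$ is that of
\begin{align}
(1-\sigma)w-w^{1/\theta}+\kappa-(\kappa-\sigma)w^{1/\theta-1}.
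\label{four}
\end{align}
Substitution shows that (\ref{four}) vanishes at $w=1$ and at
$w=\kappa^{2\theta}$, and that $\varphi$ has the same value at these two
points. Rolle's theorem gives a third zero between them. A nontrivial
combination of four distinct powers has at most three positive zeros,
counted with multiplicity. Hence these zeros are simple and there are no
others. As (\ref{four}) is positive for large $w$, the two outer zeros
are global minima of $\varphi$. Taking $\kappa=k$ settles the case $j=1$.

For $(q,j)=(4,2)$, we have $\kappa=1$. Put $\delta=2\theta-2$. Letting
$\kappa\downarrow1$ above proves $\varphi(w)\geq\varphi(1)$ for
$\sigma=\delta/(1+\delta)$. The inequality also holds for $\sigma=0$ by
convexity of $y^\theta$, and it is linear in $\sigma$. It remains to
check that $\tau/2\leq\delta/(1+\delta)$. We have $\tau=3x/(2+x)$ with
$x=1-3^{-\delta}$. From $\log3<4/3$ and $1-e^{-y}\leq2y/(2+y)$ for
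$y\geq0$, we get $x\leq4\delta/(3+2\delta)$. Hence
$\tau\leq6\delta/(3+4\delta)\leq2\delta/(1+\delta)$.
\end{proof}

Given a zero-error code, define $\mathcal A_t$ and $\mathcal B_t$ as in
Section~\ref{sec:db}, and let
\begin{align}
\Phi_i=\sum_t\big(|\mathcal A_t||\mathcal B_t|\big)^\theta
\prod_{l\leq i}r_\theta(y_l),
\end{align}
where $t$ ranges over the feasible histories of length $i$, and $y^i$ is
the output sequence of $t$. Lemma~\ref{lem:union} gives
$\Phi_i\geq c(\theta)\Phi_{i-1}$. We have $\Phi_0=(M_1M_2)^\theta$. We
also have $\Phi_n\leq1$, since the final sets are singletons and their
output sequences are distinct. Therefore $C_q\leq R(\theta)$ for $q=3,4$
and every $\theta\geq1$. For $q\geq5$, the bound $C_q\leq R(1)$ follows
from $M_1M_2\leq|\mathcal Y|^n$.

\subsection{Achievability}
Let $\theta^*$ minimize $R(\theta)$ if $q=3,4$, and let $\theta^*=1$ if
$q\geq5$. Write $R^*=R(\theta^*)$. Let $T$ equal $0$ with probability
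$1-\chi$, and equal each of $1,\ldots,q$ with probability $\chi/q$.
Define
\begin{align}
\Gamma_\theta(y)=\E\sum_{(x_1,x_2):\,\{x_1,x_2\}=y}
p_T(x_1)^\theta p_T(x_2)^\theta,\qquad\bar H=\E\,H(p_T).
\end{align}
By (\ref{eig}), $\sum_yr_\theta(y)\Gamma_\theta(y)=c(\theta)$ for every
$\theta$. We choose $\chi\in[0,1]$ so that, at $\theta=\theta^*$,
\begin{align}
1-\chi+\chi\,\frac{z+k/z}{q}=\frac{2(z-1)}{z+k-2}.\label{mix}
\end{align}
This is possible because the right side lies in $[1,2)$ and is at most
$(z+k/z)/q$. Indeed, the latter exceeds $2$ when $k\geq3$, and for $k=2$
the comparison reads $(z-2)(z-4)\geq0$. Equation (\ref{mix}) says that
$\Gamma_{\theta^*}=c(\theta^*)$ on singletons. By symmetry,
$\Gamma_{\theta^*}$ is constant on the two-element sets, and its
$r_{\theta^*}$-average is $c(\theta^*)$. Hence
\begin{align}
\Gamma_{\theta^*}(y)=e^{-2\theta^*R^*}\qquad\text{for all }y.\label{flat}
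\end{align}

Now differentiate $c(\theta)=\sum_yr_\theta(y)\Gamma_\theta(y)$ at
$\theta^*$, with $\chi$ fixed. The derivative of $r_\theta$ contributes
nothing because of (\ref{flat}), and (\ref{eig}) gives
$c'(\theta^*)=-2\bar Hc(\theta^*)$. Equivalently,
\begin{align}
\bar H=R^*+\theta^*R'(\theta^*).
\end{align}
We claim that either $\bar H=R^*$, or $\theta^*=1$ and $\bar H\geq R^*$.
For $q=3,4$, this follows from the minimality of $\theta^*$. For
$q\geq5$, the condition $R'(1)\geq0$ reads
\begin{align}
\frac{k^2}{k^2-1}\cdot\frac{2\log k}{k+2}\leq\log\frac{2(k+1)}{k+2}.
\end{align}
At $k=4$, the left side is below $0.5$ and the right side is above $0.5$.
Over the integers $k\geq4$, the left side decreases and the right side
increases. This proves the claim.

It remains to give a code. We use block Markov list coding, as in
\cite{Dueck}. For a block length $\ell$, fix a joint type of $(T,X)$
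whose counts are within $O(1)$ of $\ell\Pr(T=t)p_t(x)$ and vanish when
$\Pr(T=t)=0$. Let $\mathcal T$ be the corresponding type class of
$T$-sequences. Each member of $\mathcal T$ has probability
$\ell^{-O(1)}/|\mathcal T|$. Its conditional type class contains
$e^{\ell\bar H-O(\log\ell)}$ input sequences, each of conditional
probability $e^{-\ell\bar H+O(1)}$. Multiplying (\ref{flat}) over the
$\ell$ letters, we see that every output sequence is consistent with at
most $L|\mathcal T|$ triples $(t^\ell,x_1^\ell,x_2^\ell)$ from these
classes, where $L$ is a positive integer with
\begin{align}
\log L=2\theta^*\ell(\bar H-R^*)+O(\log\ell).
\end{align}

At the start of each block, the receiver has a list of at most
$|\mathcal T|$ candidates for all the past messages, and both users know
the true one. Assign distinct members of $\mathcal T$ to the candidates.
Each user sends a fresh message, as a sequence in the conditional type
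class of the member assigned to the true candidate. The new list has at
most $L|\mathcal T|$ entries, and both users again know the true entry.
Divide this list into $L$ groups of size at most $|\mathcal T|$. The
users name the correct group in $\lceil\log L/\log|\mathcal Y|\rceil$
fully cooperative channel uses. After the last block, $O(\ell)$ more uses
resolve the list. As the number of blocks and then $\ell$ tend to
infinity, the rate of each user tends to
\begin{align}
\frac{\bar H}{1+2\theta^*(\bar H-R^*)/\log|\mathcal Y|}.
\end{align}
This equals $R^*$ if $\bar H=R^*$. It also equals $R^*$ if $\theta^*=1$,
since then $\log|\mathcal Y|=2R^*$. The proof of
Theorem~\ref{thm:union} is complete.

\section{Conclusions}
We determined the whole zero-error capacity region of the binary adder
channel with feedback. The converse applies dependence balance to
dependent messages. It can be evaluated because the cost of an optimal
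coupling is concave in the squared means of the inputs. A code with a
binary cooperation variable reaches the boundary to within $O(\log n)$
bits, and this order is optimal at every interior point of the curved
boundary. We also found the zero-error symmetric-rate of the union
channel for every larger alphabet.

We have not determined the constant in the $\log\log m$ term of
(\ref{coins}), or the asymmetric rate pairs of the union channel for
$q\geq3$.

\begin{thebibliography}{99}
\bibitem{GW} N.~Gaarder and J.~Wolf. The capacity region of a
multiple-access discrete memoryless channel can increase with feedback.
{\em IEEE Trans. Inf. Theory}, 21(1):100--102, 1975.

\bibitem{W82} F.~M.~J. Willems. The feedback capacity region of a class
of discrete memoryless multiple access channels. {\em IEEE Trans. Inf.
Theory}, 28(1):93--95, 1982.

\bibitem{CL} T.~M. Cover and C.~S.~K. Leung. An achievable rate region
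for the multiple-access channel with feedback. {\em IEEE Trans. Inf.
Theory}, 27(3):292--298, 1981.

\bibitem{W84} F.~M.~J. Willems. On multiple access channels with
feedback. {\em IEEE Trans. Inf. Theory}, 30(6):842--845, 1984.

\bibitem{TU} R.~Tandon and S.~Ulukus. Outer bounds for multiple access
channels with feedback using dependence balance. arXiv:0806.0080, 2008.

\bibitem{Aigner} M.~Aigner. Search problems on graphs. {\em Discrete
Appl. Math.}, 14:215--230, 1986.

\bibitem{Hao} F.~H. Hao. The optimal procedures for quantitative group
testing. {\em Discrete Appl. Math.}, 26:79--86, 1990.

\bibitem{GMSV} L.~Gargano, V.~Montuori, G.~Setaro, and U.~Vaccaro. An
improved algorithm for quantitative group testing. {\em Discrete Appl.
Math.}, 36:299--306, 1992.

\bibitem{Dueck} G.~Dueck. The zero error feedback capacity region of a
certain class of multiple-access channels. {\em Problems Control Inform.
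Theory}, 14(2):89--103, 1985.

\bibitem{ZBM} Z.~Zhang, T.~Berger, and J.~L. Massey. Some families of
zero-error block codes for the two-user binary adder channel with
feedback. {\em IEEE Trans. Inf. Theory}, 33(5):613--619, 1987.

\bibitem{Bel} A.~Ya. Belokopytov. On the zero error feedback capacity
region of the binary adder channel. {\em Problems Control Inform.
Theory}, 18(2):125--133, 1989.

\bibitem{FHJ} S.~H. Florin, M.~H. Ho, and Z.~Jiang. On the binary adder
channel with complete feedback, with an application to quantitative group
testing. {\em IEEE Trans. Inf. Theory}, 68(5):2839--2856, 2022.

\bibitem{LWT} S.~Li, X.~Wu, and E.~Triesch. A ternary search problem on
two disjoint sets. {\em Discrete Appl. Math.}, 251:221--235, 2018.

\bibitem{Kar} F.~Karpelevitch. Quantitative group testing with a fixed
shore: sharp asymptotics and exact formulas. arXiv:2611.09076, 2026.

\bibitem{HW} A.~P. Hekstra and F.~M.~J. Willems. Dependence balance
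bounds for single-output two-way channels. {\em IEEE Trans. Inf. Theory},
35(1):44--53, 1989.

\bibitem{VHP} A.~J. Vinck, W.~L.~M. Hoeks, and K.~A. Post. On the
capacity of the two-user $M$-ary multiple-access channel with feedback.
{\em IEEE Trans. Inf. Theory}, 31(4):540--543, 1985.

\bibitem{JPV} Z.~Jiang, N.~Polyanskii, and I.~Vorobyev. On capacities of
the two-user union channel with complete feedback. arXiv:1804.08599,
2018.

\bibitem{WJ} M.~J. Wainwright and M.~I. Jordan. Graphical models,
exponential families, and variational inference. {\em Found. Trends Mach.
Learn.}, 1(1--2):1--305, 2008.

\bibitem{Ber} E.~R. Berlekamp. {\em Block Coding with Noiseless
Feedback}. Ph.D. thesis, MIT, 1964.

\bibitem{DM} A.~Dvoretzky and T.~Motzkin. A problem of arrangements.
{\em Duke Math. J.}, 14:305--313, 1947.

\bibitem{Ole} K.~Oleszkiewicz. On a nonsymmetric version of the
Khinchine-Kahane inequality. In {\em Stochastic Inequalities and
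Applications}, pages 157--168. Birkh\"auser, 2003.

\bibitem{Wolff} P.~Wolff. Hypercontractivity of simple random variables.
{\em Studia Math.}, 180(3):219--236, 2007.
\end{thebibliography}

\end{document}
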